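\documentclass[11pt,a4paper,oneside]{amsart}
\usepackage[a4paper]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem,hyperref}
\allowdisplaybreaks

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{assumption}{A\hspace{-3pt}}
\theoremstyle{definition}
\newtheorem*{example}{Example -- Product targets}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\dd}{\mathrm d}
\newcommand{\e}{\mathrm e}
\newcommand{\1}{\mathbf 1}
\newcommand{\cE}{\mathcal E}
\newcommand{\cA}{\mathcal A}
\newcommand{\cD}{\mathcal D}
\newcommand{\cS}{\mathcal S}
\newcommand{\sT}{\mathsf T}
\newcommand{\eps}{\varepsilon}
\newcommand{\PiF}{\Pi_{\lfloor U\rfloor}}
\newcommand{\ham}{\mathrm{ham}}
\newcommand{\Err}{\operatorname{Err}}
\newcommand{\Var}{\operatorname{Var}}
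\newcommand{\Cov}{\operatorname{Cov}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\ps}[2]{\langle #1,#2\rangle}

\begin{document}

\title[The slow mode of the Bouncy Particle Sampler]{The energy is the only slow mode of the Bouncy Particle Sampler}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Bouncy Particle Sampler with a fixed refreshment rate is studied on general smooth strongly log-concave targets in dimension $d$. First, we show that its slow observables are functions of the potential. Orthogonally to a space of dimension $O(\sqrt d\log d)$ made of such functions, asymptotic variances obey a bound which depends neither on $d$ nor on the condition number $\kappa$, provided that $\kappa\lesssim\sqrt d/\log d$. This proves, in a quantitative form, a conjecture of Deligiannidis, Paulin, Bouchard-C\^ot\'e and Doucet. Second, the contribution of the potential to the asymptotic variance of an arbitrary observable is computed, with its exact constant. It follows that posterior means cost $O(\sqrt{\kappa d})$ bounces per effective sample. Finally, the asymptotic variance of a typical marginal is shown to be that of Randomized Hamiltonian Monte Carlo plus an explicit term, which in general does not vanish as $d\to\infty$.
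\end{abstract}

\maketitle

\section{Introduction}

Piecewise Deterministic Markov Processes (PDMPs) provide Monte Carlo methods which are non-reversible and need no time discretization. One of the best known is the Bouncy Particle Sampler (BPS) \cite{PW,BVD}. To sample from $\pi\propto\e^{-U}$ on $\R^d$, a particle moves along straight lines, is reflected at random times on the level sets of the potential, or energy, $U$, and receives a new Gaussian velocity at rate $\gamma$. The qualitative theory of this process is in place: the invariance of the target is established in \cite{DGM}, and geometric ergodicity in \cite{DBD,DGM2}. The question which remains for its users is what it costs in high dimension.

Two lines of work suggest different answers. Suppose that $U$ is strongly convex with condition number $\kappa$, so that a unit of time contains $O(\sqrt{\kappa d})$ bounces. Hypocoercivity \cite{ADNR,LW} bounds the relaxation time by $O(d)$ when $\gamma$ is fixed, and by $O(\sqrt d)$ for the best choice $\gamma\asymp\sqrt d$. This gives $O(\sqrt\kappa\, d)$ bounces per effective sample; see \cite{LL1,LL2} for query complexity bounds. For the standard Gaussian target, the scaling limits of \cite{BKR} show that the energy does need of order $d$ events. On the other hand, for fixed $\gamma$, Deligiannidis, Paulin, Bouchard-C\^ot\'e and Doucet \cite{DPBD} obtained Randomized Hamiltonian Monte Carlo (RHMC) as the limit of one coordinate on bounded time intervals. This suggests that $O(\sqrt d)$ bounces are enough for low-dimensional observables. They conjectured \cite[Section~1]{DPBD} that the functions which mix badly, as the energy does, form a low-dimensional subspace of $L^2(\pi)$. A limit on bounded time intervals cannot decide this, since asymptotic variances involve correlations up to times of order $d$. To our knowledge no dimension-free bound on these variances was available for general targets; see the survey \cite{Bierkens}. Better complexities are known for modified algorithms, such as the one of \cite{CCLZ}. The present work is about the original process.

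We now describe the results in the order in which they appear. Section~\ref{sec:framework} gives the framework, and Section~\ref{sec:generator} the calculus associated with the generator. Section~\ref{sec:typical} collects estimates on the target. The conjecture is proven in Section~\ref{sec:shell}. Theorem~\ref{thm:fast} exhibits a space of functions of $U$, of dimension $O(\sqrt d\log d)$, orthogonally to which the asymptotic variance $\sigma^2(f)$ is at most a constant times $\Var(f)$, up to a negligible remainder. It also shows that a warm start with the correct energy distribution is forgotten in a dimension-free time. In Section~\ref{sec:slow}, Theorem~\ref{thm:slow} treats arbitrary observables. Up to the same kind of remainder,
\[
 \sigma(f)=\frac{2+o(1)}{\sqrt\gamma}\,N(f)+O\big(\sqrt{\Var(f)}\big),
\]
where $N(f)$ is an explicit one-dimensional $H^{-1}$ norm of $\E[f\,|\,U]$. Section~\ref{sec:marginals} deals with marginals. Corollary~\ref{cor:marginals} gives $O(\sqrt{\kappa d})$ bounces per effective sample for the posterior mean, a gain of $\sqrt d$ over the hypocoercive bound. Theorem~\ref{thm:ham} states that, for typical marginals and fixed $\kappa$,
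\[
 \sigma^2_{\mathrm{BPS}}(f)=\sigma^2_{\mathrm{RHMC}}(f)+\frac4\gamma\,N(f)^2+o(1).
\]
The last term, which a limit on bounded time intervals does not see, is in general of the same order as the first one. None of these results requires a product structure, weak dependence, or a bound on third derivatives. Product targets serve as a running example.

The proofs rest on two observations. If $p$ is the component of the velocity along $\nabla U$, then $U-p^2/2$ is an adiabatic invariant of the motion between refreshments. For the standard Gaussian target, this is a trace of the conservation of angular momentum noticed in \cite{BVD}. Besides, $\pi$ can be localized to an energy window of width of order one without losing strong log-concavity, in the manner of the Gaussian ensemble of statistical physics \cite{CH}. The curvature added by the window controls exactly the term which costs a factor $d$ in earlier estimates. Within each window, the generator is tested against the solution of a divergence equation, a method taken from \cite{DMS,CLW,LW}.

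\subsection*{Notation and conventions}
We set $\mu=\pi\otimes\mathcal N(0,I_d)$, with variables $(x,v)$. The scalar product and the norm of $L^2(\mu)$ are $\ps\cdot\cdot$ and $\|\cdot\|$, and $\|\cdot\|_k$ is the norm of $L^k(\mu)$. The $L^k$ norm in $v$ alone, at fixed $x$, is $|\cdot|_{k,v}$. For a matrix, $|\cdot|$ is the Frobenius norm. Unless indicated otherwise, $\nabla$ acts on $x$. The conditional expectations under $\mu$ given $x$, given $U(x)$ and given its integer part $\lfloor U(x)\rfloor$ are denoted by $\Pi$, $\Pi_U$ and $\PiF$, and $h^\perp=h-\Pi h$. The standard facts (F1)--(F4) on log-concave measures are stated in Appendix~\ref{app}.

\section{The Bouncy Particle Sampler and its asymptotic variance}\label{sec:framework}

\begin{assumption}\label{A1}
$U\in\mathrm C^\infty(\R^d)$, $U(0)=0$, $\nabla U(0)=0$, and $I_d\preceq\nabla^2U\preceq\kappa I_d$.
\end{assumption}

The case $mI_d\preceq\nabla^2U\preceq\kappa mI_d$ reduces to this one by multiplying space and time by $\sqrt m$. A fixed $\gamma$ below thus corresponds to the refreshment rate $\gamma\sqrt m$. For $x\ne0$ we set
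\[
 g=|\nabla U|,\qquad n=\nabla U/g,\qquad H=\nabla^2U,\qquad p=v\cdot n,\qquad u=v-pn .
\]
Under $\mu$, $p$ is a standard Gaussian variable independent of $(x,u)$. Note that $2U\le g^2\le2\kappa U$ and $g\ge|x|$.

The BPS $(X_t,Y_t)_{t\ge0}$ follows the flow $(x,v)\mapsto(x+tv,v)$. Its velocity jumps to $u-pn$ at rate $gp_+$, and is redrawn from $\mathcal N(0,I_d)$ at rate $\gamma>0$. It is non-explosive and leaves $\mu$ invariant \cite[Sections~5 and~9]{DGM}. Its semigroup is denoted by $(P_t)_{t\ge0}$. At stationarity, the mean number of bounces per unit of time is at most $G$, where
\[
 G^2=\pi(g^2)=\pi(\Delta U)\in[d,\kappa d].
\]

\begin{assumption}[$C_0$]\label{A2}
$d\ge2$ and $G\ge C_0\,\kappa\log d$.
\end{assumption}

This holds as soon as $\kappa\le\sqrt d/(C_0\log d)$. Our small parameter is
\[
 \delta=(\kappa\log d/G)^{1/2}\le C_0^{-1/2}.
\]

RHMC \cite{BS} follows the flow $\dot x=v$, $\dot v=-\nabla U(x)$, with the same refreshments. The objects attached to it carry the label $\ham$. We use the following case of \cite[Theorem~1]{LW}: under \textbf{A}\ref{A1}, there is $C$ depending only on $\gamma$ such that, for all centered $f\in L^2(\mu)$,
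\begin{equation}\label{eq:LW}
 \|P_tf\|\le C\e^{-t/(Cd)}\|f\|,\qquad \|P^{\ham}_tf\|\le C\e^{-t/C}\|f\| .
\end{equation}
For the stationary process and $f\in L^2(\mu)$, the asymptotic variance
\[
 \sigma^2(f)=\lim_{T\to\infty}\frac1T\Var\Big(\int_0^Tf(X_t,Y_t)\,\dd t\Big)=2\int_0^\infty\Cov_\mu(f,P_tf)\,\dd t
\]
is therefore finite, and $\sigma$ is a seminorm. Let $h_\lambda=\int_0^\infty\e^{-\lambda t}P_tf\,\dd t$ be the resolvent of $f$. By \eqref{eq:LW}, for centered $f$,
\begin{equation}\label{eq:crude}
 \sigma(f)\le C\sqrt d\,\|f\|,\qquad \sigma_{\ham}(f)\le C\|f\|,\qquad |\sigma^2(f)-2\ps f{h_\lambda}|\le C\lambda d^2\|f\|^2 .
\end{equation}

\begin{example}
Let $U(x)=\sum_iU_1(x_i)$, with $U_1$ smooth, $U_1(0)=U_1'(0)=0$ and $1\le U_1''\le\kappa$. Then $G$ is proportional to $\sqrt d$, \textbf{A}\ref{A2} holds for large $d$, and $\delta^2=O(d^{-1/2}\log d)$.
\end{example}

\section{Generator and adiabatic invariant}\label{sec:generator}

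Let $h^o(x,v)=\frac12\{h(x,u+pn)-h(x,u-pn)\}$. We call $h$ \emph{even} if $h^o=0$ and \emph{odd} if $h^o=h$. Let $\cD$ be the space of $h\in L^4(\mu)$ such that $t\mapsto h(x+tv,v)$ is locally absolutely continuous for almost all $(x,v)$, with derivative $v\cdot\nabla h\in L^2(\mu)$. Since $2p_+=p+|p|$, the generator reads on $\cD$
\[
 Lh=\cA h-g|p|h^o-\gamma h^\perp,\qquad \cA h=v\cdot\nabla h-gp\,h^o .
\]
Its Dirichlet form is
\[
 \cE(h,\phi)=\mu(g|p|h^o\phi^o)+\gamma\ps{h^\perp}{\phi^\perp},\qquad \cE(h)=\cE(h,h).
\]

\begin{lemma}\label{lem:calculus}
Assume \textbf{A}\ref{A1} and $d\ge2$.
\begin{enumerate}[label=(\alph*)]
\item For $h,\phi\in\cD$, $\ps{Lh}\phi=-\ps h{\cA\phi}-\cE(h,\phi)$. Moreover $\mu(Lh)=\mu(\cA h)=0$.
\item If $f$ is bounded, then $h_\lambda\in\cD$, $\|h_\lambda\|_\infty\le\|f\|_\infty/\lambda$, $\lambda h_\lambda-Lh_\lambda=f$ and
\[
\lambda\|h_\lambda\|^2+\cE(h_\lambda)=\ps f{h_\lambda}.
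\]
The map $f\mapsto\Pi h_\lambda$ is symmetric on $L^2(\pi)$.
\item For $h\in\cD$, $\sigma^2(Lh)=2\cE(h)$.
\item Let $f\in L^2(\mu)$. If $\Pi f=0$, then $\sigma^2(f)\le2\|f\|^2/\gamma$. If $f$ is odd, then $\sigma^2(f)\le2\mu(f^2/(g|p|))$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Integration along lines gives $\mu(v\cdot\nabla(h\phi))=\mu(gp\,h\phi)$. As $p$ is odd, the right-hand side is $\mu(gp\,h^o\phi)+\mu(gp\,h\phi^o)$. Hence $\cA$ is antisymmetric, and (a) follows.

(b) Conditioning on the first jump shows that $h_\lambda$ is absolutely continuous along lines and solves the resolvent equation, as usual \cite{Davis}. This equation gives $v\cdot\nabla h_\lambda\in L^2(\mu)$, and (a) gives the energy identity. The map $h\mapsto\check h(x,v)=h(x,-v)$ preserves $\cE$ and anticommutes with $\cA$, so that $\ps{Lh}{\check\phi}=\ps{\check h}{L\phi}$. Applying this to the resolvents of two bounded functions of $x$ yields the symmetry.

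(c) The process $h(X_t,Y_t)-h(X_0,Y_0)-\int_0^tLh(X_s,Y_s)\dd s$ is the compensated sum of the jumps of $h(X_t,Y_t)$. At stationarity its variance is $t\{4\mu(gp_+(h^o)^2)+2\gamma\|h^\perp\|^2\}=2t\cE(h)$.

(d) Let $f$ be bounded. In both cases the Cauchy--Schwarz inequality gives $\ps f{h_\lambda}\le B\,\cE(h_\lambda)^{1/2}$, where $2B^2$ is the announced bound. Since $\cE(h_\lambda)\le\ps f{h_\lambda}$, we get $\ps f{h_\lambda}\le B^2$, and we let $\lambda\to0$. The general case follows by truncation and \eqref{eq:crude}.
\end{proof}

Define
\[
 J=U-\frac{p^2}2,\qquad a=\frac{g^2-u\cdot Hu}{g},\qquad b=\frac{u\cdot Hn}{g},\qquad \xi=g^2-\Delta U .
\]
The functions $J$, $a$ and $b$ are even, and $a$, $b$ only depend on $(x,u)$. From $v\cdot\nabla n=\{Hv-(n\cdot Hv)n\}/g$ we get
\begin{equation}\label{eq:J}
 v\cdot\nabla p=g-a+pb,\qquad v\cdot\nabla J=pa-p^2b .
\end{equation}
Thus $U$ moves at speed $gp$, which is of order $G$, whereas the speed of $J$ turns out to be much smaller. In addition, its main part $pa$ is odd, and is therefore averaged out by the bounces.

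\section{Typical positions and distribution of the energy}\label{sec:typical}

From now on, \textbf{A}\ref{A1} and \textbf{A}\ref{A2}$(C_0)$ are in force in all lemmas and proofs, with the following conventions. A large number $K$ is fixed. The letter $C$ denotes constants which only depend on $K$ and $\gamma$. The constant $C_0$ is chosen last, large in terms of $K$ and $\gamma$. As $G^2\le\kappa d$, this makes $\delta$ as small and $d$ as large as needed, and
\[
 \kappa\le d,\qquad 1/G\le\kappa/G\le\delta^2 .
\]
Up to Corollary~\ref{cor:marginals} included, $c$ denotes numerical exponents which do not depend on $K$, and $\eps$ any quantity of the form $d^{\,c-K/c}$. Thus $Cd^c\eps$ and $\sqrt\eps$ are again bounded by some $\eps$. Only finitely many such terms appear, so that they are all smaller than a prescribed $d^{-A}$ for a suitable $K=K(A)$.

\begin{lemma}\label{lem:typical}
There is a set $\sT\subset\R^d$ with $\pi(\sT^{\mathrm c})\le4d^{-K}$ on which
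\[
 |g/G-1|\le C\delta^2,\qquad |\xi|+|H|\le C\delta G^{3/2}\le C\delta^2G^2 .
\]
Denote by $\Theta$ any function of the form $(d+g+1/g)^c\,\1_{\sT^{\mathrm c}}$. Then $\|\Theta\|_4\le\eps$ and, for $k\le20$,
\begin{equation}\label{eq:ab}
 |a|_{k,v}\le C\delta\sqrt G+\Theta,\qquad |b|_{k,v}\le C\delta^2+\Theta,\qquad |v\cdot Hv-g^2|_{k,v}\le C\delta^2G^2+\Theta .
\end{equation}
\end{lemma}

\begin{proof}
The function $g$ is $\kappa$-Lipschitz. By (F1), $0\le G-\pi(g)\le\kappa$, and $|g-\pi(g)|\le\kappa\sqrt{2K\log d}$ outside a set of probability $2d^{-K}$. This gives the first bound, and in particular $G/2\le g\le2G$.

For $|t|\le1/(2\kappa)$, the map $x\mapsto x+t\nabla U(x)$ is a diffeomorphism. We have $U(x+t\nabla U)\le U+tg^2+\kappa t^2g^2/2$ and, since $|H|^2\le\kappa\Delta U$, $\log\det(I_d+tH)\ge t\Delta U-\kappa t^2\Delta U$. A change of variables then gives
\[
 \pi\Big(\exp\big\{-t\xi-\kappa t^2(3g^2/2-\xi)\big\}\Big)\le1 .
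\]
Take $t=\mp(\log d/\kappa)^{1/2}/G$. On the set $\{g\le2G,\ \pm\xi\ge2(K+6)G\sqrt{\kappa\log d}\}$, the exponent is at least $K\log d$. Each of these two sets has therefore probability at most $d^{-K}$. As $G\sqrt{\kappa\log d}=\delta G^{3/2}$ and $|H|^2\le\kappa(g^2-\xi)$, the bounds on $\sT$ follow.

The positive moments of $g$ of a fixed order are at most $d^c$ by (F1). For the negative ones, use $g\ge|x|$ and integrate by parts the field $x|x|^{-k}$. This gives $(d-k)\pi(|x|^{-k})\le\kappa\,\pi(|x|^{2-k})$, hence $\pi(|x|^{-k})\le(\kappa/(d-k))^{k/2}$ for $2\le k<d$. The bound on $\Theta$ follows from H\"older's inequality.

Finally, $|v\cdot Hv-\Delta U|_{k,v}\le C|H|$, $|v\cdot Hv-u\cdot Hu|_{k,v}\le C\kappa$ and $|u\cdot Hn|_{k,v}\le C\kappa$, which gives \eqref{eq:ab}.
\end{proof}

Let $\varrho$ be the density of $U$ under $\pi$, and let $q$ be the density of the image of $g^2\pi$ by $U$. With $Z=\int\e^{-U}$, the coarea formula and the divergence theorem give
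\begin{equation}\label{eq:q}
 q(y)=\frac{\e^{-y}}Z\int_{\{U\le y\}}\Delta U\,\dd x,\qquad q=\varrho\,\E[g^2|U=\cdot\,],\qquad q'=-\varrho\,\E[\xi|U=\cdot\,].
\end{equation}
Let $\tilde U$ be the sum of $U(X)$, $X\sim\pi$, and of an independent standard exponential variable. Its density is $\tilde\varrho(y)=Z^{-1}\e^{-y}\operatorname{Vol}\{U\le y\}$ and, given $\tilde U=y$, $X$ is uniform on $\{U\le y\}$. Hence
\begin{equation}\label{eq:qtilde}
 q=\bar\Delta\,\tilde\varrho,\qquad\text{where }\ \bar\Delta(y)=\E[\Delta U(X)\,|\,\tilde U=y]\in[d,\kappa d].
\end{equation}

\begin{lemma}\label{lem:energy}
\begin{enumerate}[label=(\alph*)]
\item The function $m(y)=\min\{\pi(U\le y),\pi(U>y)\}$ satisfies
\[
 m(y)\le C\sqrt d\,\tilde\varrho(y),\qquad m(y)\le C\exp\big\{-|y-\pi(U)|/(C\sqrt d)\big\}.
\]
\item For all bounded measurable $\phi:\R\to\R$ and $s\ge0$,
\[
 \|\phi(U-s)\|\le C\e^{s/20}\big(\|\phi(U)\|+\eps\|\phi\|_\infty\big).
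\]
\end{enumerate}
\end{lemma}

\begin{proof}
(a) By the Brunn--Minkowski inequality, $\tilde\varrho$ is log-concave. By (F3), its variance lies in $[1,d+1]$. Moreover $\pi(U>y)\le\mathbb P(\tilde U>y)$ and $\pi(U\le y)=\mathbb P(\tilde U\le y)+\tilde\varrho(y)$. Both bounds now follow from (F4).

(b) Let $I(s)=\pi(\phi^2(U-s)g^2)=\int\phi^2(y)q(y+s)\dd y$. By \eqref{eq:q} and $|\xi|\le g^2/10+\Theta$,
\[
 I'(s)=-\pi(\phi^2(U-s)\xi)\le I(s)/10+\eps\|\phi\|_\infty^2 .
\]
We conclude with Gr\"onwall's lemma, since $G^2\le4g^2+\Theta$ and $g^2\le4G^2+\Theta$.
\end{proof}

\section{Relaxation on energy shells}\label{sec:shell}

This section is devoted to our main result.

\begin{theorem}\label{thm:fast}
Let $\gamma,A>0$. There exist $C_0$ and $C$, depending only on $\gamma$ and $A$, such that the following holds under \textbf{A}\ref{A1} and \textbf{A}\ref{A2}$(C_0)$.
\begin{enumerate}[label=(\alph*)]
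\item Let $\cS$ be the span of the functions $\1_{\{\lfloor U\rfloor=j\}}$, for integers $j$ with $|j-\pi(U)|\le C\sqrt d\log d$. Every $f\in L^4(\mu)$ which is orthogonal to $\cS$ satisfies
\[
 \sigma(f)\le C\|f\|+d^{-A}\|f\|_4 .
\]
In particular, this holds whenever $\Pi_Uf=0$.
\item Let $(X_0,Y_0)$ have density $f_0(x)$ with respect to $\mu$, and let $\tau$ be an independent exponential time with mean $T\in[1,d^2]$. The density $f_T$ of $X_\tau$ with respect to $\pi$ satisfies
\[
 \|f_T-1\|\le\|\PiF f_0-1\|+CT^{-1/2}\|f_0\|+d^{-A}\|f_0\|_4 .
\]
\end{enumerate}
\end{theorem}

\begin{remark}
If \textbf{A}\ref{A2}$(C_0)$ fails, then $\sqrt d\le C\kappa\log(\e\kappa)$, and \eqref{eq:crude} gives $\sigma(f)\le C\kappa\log(\e\kappa)\|f\|$ for all $f$. A dimension-free bound as in (a) thus holds under \textbf{A}\ref{A1} alone. The role of \textbf{A}\ref{A2} is to make it independent of $\kappa$.
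\end{remark}

The proof relies on the following inequality: the dissipation controls the oscillations of a resolvent inside the shells $\{\lfloor U\rfloor=j\}$.

\begin{proposition}\label{prop:shell}
Let $f$ be a bounded function of $x$, $\lambda\in(0,1]$ and $h=h_\lambda$. Then
\[
 \|h-\PiF h\|^2\le C\,\cE(h)+\eps\|h\|_\infty^2 .
\]
\end{proposition}

\begin{proof}
Let $\alpha\in(0,1/100]$, to be chosen in Step 4. Until then the constants $C$ do not depend on $\alpha$, and $C_0$ is taken so large that $C\delta^2\le\alpha$ wherever this is used. Let $\theta(y)=\log\cosh(\alpha y)$, and let $\chi$ be the probability density proportional to $\e^{-\theta}$. Then
\[
 |\theta'|\le\alpha,\qquad 0\le\theta''\le\alpha^2,\qquad \theta'^2+\theta''=\alpha^2 .
\]
Fix $E\in\R$. When no argument is written, $\theta'$ and $\theta''$ are evaluated at $U-E$. Let $\mu_E$ be the probability measure proportional to $\chi(U-E)\mu$, $\nu$ its first marginal, and $\|\cdot\|_E$ the norm of $L^2(\mu_E)$. Set
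\[
 k=\Pi h-\mu_E(h),\qquad V=\|k\|_E,\qquad W=\|h\|_\infty\|\Theta\|_E,
\]
where the exponent in $\Theta$ is large enough for all the bounds below.

\smallskip\noindent\emph{Step 1: a divergence equation in the window.}
The potential $U+\theta(U-E)$ of $\nu$ has the bounded Hessian
\[
(1+\theta')H+\theta''\,\nabla U\otimes\nabla U\succeq\tfrac12I_d+\theta''\,\nabla U\otimes\nabla U.
\]
By (F2), there is a vector field $w$, with $\nabla w$ symmetric and $\|w\|_\infty\le C\|h\|_\infty$, such that $z=w\cdot\nabla U$ satisfies
\begin{equation}\label{eq:bochner}
 \dv w-(1+\theta')z=-k,\qquad \nu\big(|\nabla w|^2+\tfrac12|w|^2+\theta''z^2\big)\le V^2 .
\end{equation}
We claim that
\begin{equation}\label{eq:z}
 \alpha\|z\|_E\le C(V+W).
\end{equation}
Let $w_n=w\cdot n=z/g$. The divergence of the field $\theta'\nabla U$ with respect to $\nu$ is $(\theta''-\theta'^2)g^2-\theta'\xi=(2\theta''-\alpha^2)g^2-\theta'\xi$. Integrating it against $w_n^2$, we obtain
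\[
 \alpha^2\nu(z^2)=2\nu(\theta''z^2)-\nu(\theta'\xi w_n^2)+2\nu(\theta'z\;n\cdot\nabla w_n).
\]
The first term on the right is at most $2V^2$. Since $|\xi|\le\alpha g^2/2$ on $\sT$, the second one is at most $\alpha^2\nu(z^2)/2+CW^2$. Since $|n\cdot\nabla w_n|\le|\nabla w|+\kappa|w|/g$ and $\kappa/g\le1+\Theta$, the third one is at most $C\alpha\|z\|_E(V+W)$. This proves \eqref{eq:z}.

\smallskip\noindent\emph{Step 2: the test function.}
We localize in $J$ rather than in $U$, and set
\[
 \phi=\chi(J-E)\,v\cdot w=\chi(U-E)\,\rho\,v\cdot w,\qquad \rho=\e^{\theta(U-E)-\theta(J-E)} .
\]
The factor $\rho$ depends on $v$ through $p^2$ only, and $\rho\le\e^{\alpha p^2/2}$. Hence $|\rho|_{20,v}\le C$ and $\phi\in\cD$. We have $\phi^o=\chi(U-E)\rho\,pw_n$. By \eqref{eq:J}, $\cA\phi=\chi(U-E)B$, where $B=B_1+B_2+B_3$ and
\begin{align*}
 B_1&=\rho\,(v\cdot\nabla w\,v-p^2z),\\
 B_2&=-\rho\,\theta'(J-E)\,(u\cdot w)\,pa,\\
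 B_3&=-\rho\,\theta'(J-E)\,p^2\,\{za/g-(v\cdot w)b\}.
\end{align*}
Note that $B_2$ is odd. We apply H\"older's inequality in $v$, with $|v\cdot\nabla w\,v|_{4,v}\le|\dv w|+C|\nabla w|$ and \eqref{eq:ab}. On $\sT$, we have $|a|_{20,v}\le C\delta\sqrt g$ and $|a|_{20,v}\le C\delta^2g$. Using then \eqref{eq:bochner} and \eqref{eq:z}, we get
\begin{equation}\label{eq:B}
 \|B_1\|_E\le\frac C\alpha(V+W),\qquad \Big\|\frac{B_2}{\sqrt{g|p|}}\Big\|_E\le C(V+W),\qquad \|B_3\|_E\le C\alpha(V+W).
\end{equation}

Next we compute $\Pi B_1$. Let $\rho_0=\Pi\rho$ and $\rho_2=\Pi(p^2\rho)$. Taylor's formula gives $|\rho-1-\theta'p^2/2|\le C\alpha^2p^4\e^{\alpha p^2/2}$. As $\E[(p^2-1)p^2]=2$, it follows that
\[
 |\rho_0-1|\le C\alpha,\qquad|\rho_2-\rho_0-\theta'|\le C\alpha^2 .
\]
Integrating in $u$ and then in $p$, and using \eqref{eq:bochner},
\begin{align*}
 \Pi B_1&=\rho_0\dv w+(\rho_2-\rho_0)\,n\cdot\nabla w\,n-\rho_2z\\
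 &=-\rho_0k+(\rho_2-\rho_0)\,n\cdot\nabla w\,n+(\rho_0\theta'+\rho_0-\rho_2)z .
\end{align*}
The coefficient of $z$ is $O(\alpha^2)$. By \eqref{eq:z}, $\|\Pi B_1+k\|_E\le C\alpha(V+W)$. Since $\Pi B_2=0$, we conclude with \eqref{eq:B} that
\begin{equation}\label{eq:lower}
 -\mu_E(kB)\ge V^2-C\alpha V(V+W).
\end{equation}

\smallskip\noindent\emph{Step 3: use of the equation.}
The function $\phi$ changes sign under $v\mapsto-v$, so that $\Pi\phi=0$ and $\ps{Lh}\phi=\ps{\lambda h-f}\phi=\lambda\ps{h^\perp}\phi$. We insert $h-\mu_E(h)=k+h^\perp$ in Lemma~\ref{lem:calculus}(a) and divide by $\pi(\chi(U-E))$:
\[
 -\mu_E(kB)=\mu_E(h^\perp B)+(\lambda+\gamma)\,\mu_E(h^\perp\rho\,v\cdot w)+\mu_E(h^o\rho\,p|p|\,z).
\]
Let $D^2=\mu_E\big((h^\perp)^2+g|p|(h^o)^2\big)$. We have $\|h^o\|_E\le\|h^\perp\|_E\le D$. As $B_2$ is odd,
\[
 \mu_E(h^\perp B_2)=\mu_E(h^oB_2)\le D\,\big\|B_2/\sqrt{g|p|}\big\|_E .
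\]
By \eqref{eq:bochner}, \eqref{eq:z} and \eqref{eq:B}, we obtain
\begin{equation}\label{eq:upper}
 -\mu_E(kB)\le C\alpha^{-1}D(V+W).
\end{equation}

\smallskip\noindent\emph{Step 4: gluing the windows.}
Fix $\alpha$ such that $C\alpha\le1/2$ in \eqref{eq:lower}. Then \eqref{eq:lower} and \eqref{eq:upper} give $V^2\le C(D^2+W^2)$. We multiply by $\pi(\chi(U-E))$ and integrate in $E$. Since $\int\chi=1$,
\[
 \int_\R\pi\big(\chi(U-E)\,\{\Pi h-\mu_E(h)\}^2\big)\,\dd E\le C\,\cE(h)+C\|h\|_\infty^2\|\Theta\|^2 .
\]
For $E\in[j,j+1)$ we have $\chi(U-E)\ge\chi(1)$ on $\{\lfloor U\rfloor=j\}$, and the constant which best approximates $\Pi h$ on this set is $\PiF h$. The left-hand side is thus at least $\chi(1)\|\Pi h-\PiF h\|^2$. Together with $\gamma\|h^\perp\|^2\le\cE(h)$, this concludes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:fast}]
Let first $f$ be a bounded function of $x$ with $\PiF f=0$, and let $\lambda\in[d^{-2},1]$. By Lemma~\ref{lem:calculus}(b) and Proposition~\ref{prop:shell},
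\[
 \lambda\|h_\lambda\|^2+\cE(h_\lambda)=\ps f{h_\lambda}=\ps f{h_\lambda-\PiF h_\lambda}\le\|f\|\big(C\cE(h_\lambda)^{1/2}+\eps\|f\|_\infty\big).
\]
Hence $\lambda\|h_\lambda\|^2\le\ps f{h_\lambda}\le C\|f\|^2+\eps\|f\|_\infty^2$. Using \eqref{eq:crude} with $\lambda=d^{-2}$ for the first bound, we get
\[
 \sigma(f)\le C\|f\|+\eps\|f\|_\infty,\qquad\|\lambda h_\lambda\|\le C\sqrt\lambda\,\|f\|+\eps\|f\|_\infty .
\]
If $f$ is only in $L^4(\pi)$, let $f^M$ be its truncation at $\pm M\|f\|_4$, and let $\tilde f=f^M-\PiF f^M$. Then $\|\tilde f\|\le\|f\|$, $\|\tilde f\|_\infty\le2M\|f\|_4$ and $\|f-\tilde f\|\le\|f\|_4/M$. We take $M=\eps^{-1/2}$, and bound the contribution of $f-\tilde f$ by \eqref{eq:crude} and by the contraction property of $\lambda h_\lambda$. Both inequalities then hold with $\|f\|_4$ in place of $\|f\|_\infty$, for a new $\eps$. Writing $f=\Pi f+f^\perp$ and using Lemma~\ref{lem:calculus}(d), we have shown that
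\begin{equation}\label{eq:fast}
 \sigma(f)\le C\|f\|+\eps\|f\|_4\qquad\text{for all $f\in L^4(\mu)$ with $\PiF f=0$}.
\end{equation}

(a) By Lemma~\ref{lem:energy}(a), the shells which are not used in $\cS$ have total probability at most $d^{-K}$, if $C$ is large. For $f$ orthogonal to $\cS$, $\PiF f$ is supported on these shells, so that $\|\PiF f\|\le\eps\|f\|_4$. We apply \eqref{eq:crude} to $\PiF f$ and \eqref{eq:fast} to $f-\PiF f$.

(b) Let $\lambda=1/T$. By the symmetry in Lemma~\ref{lem:calculus}(b), $f_T=\lambda\Pi h_\lambda$, where $h_\lambda$ is the resolvent of $f_0$. We write $f_0-1=(\PiF f_0-1)+(f_0-\PiF f_0)$. We use the contraction property for the first term, and the above bound on $\lambda h_\lambda$ for the second one.
\end{proof}

\section{The slow mode}\label{sec:slow}

We turn to observables which are correlated with the energy. For $f\in L^2(\mu)$, define
\[
 N(f)=\sup\big\{\Cov_\mu(f,\zeta(U))\ :\ \zeta\text{ Lipschitz},\ \pi(\zeta'(U)^2g^2)\le G^2\big\}.
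\]
This seminorm only depends on $\Pi_Uf$. The choice $\zeta(y)=\pm y$ and the Poincar\'e inequality give
\begin{equation}\label{eq:Nbounds}
 |\Cov_\mu(f,U)|\le N(f)\le G\,\|\Pi_Uf\| .
\end{equation}
With $Q(y)=\Cov_\mu(f,\1_{\{U>y\}})$, we have $\Cov_\mu(f,\zeta(U))=\int\zeta'Q$, and therefore
\begin{equation}\label{eq:N}
 N(f)^2=G^2\int_0^\infty\frac{Q(y)^2}{q(y)}\,\dd y .
\end{equation}

\begin{theorem}\label{thm:slow}
Let $\gamma,A>0$. There exist $C_0$ and $C$, depending only on $\gamma$ and $A$, such that, under \textbf{A}\ref{A1} and \textbf{A}\ref{A2}$(C_0)$, every centered $f\in L^4(\mu)$ satisfies
\[
 \Big|\sigma(f)-\frac2{\sqrt\gamma}N(f)\Big|\le C\|f\|+C\delta N(f)+d^{-A}\|f\|_4 .
\]
\end{theorem}

The leading term is what a one-dimensional reversible diffusion for the energy would give, with diffusivity $\gamma/2$. This constant is the rate of the refreshments times the variance of $p^2/2$. Before proving the theorem, we construct an approximate solution of the Poisson equation.

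\begin{proposition}\label{prop:corrector}
Let $f\in L^4(\mu)$ be centered, and let $\Err(f)=C\|f\|+C\delta N(f)+\eps\|f\|_4$. There exist $h\in\cD$ and a bounded function $\eta:\R\to\R$ such that
\[
 \sigma(f+Lh)+\cE\big(h+\gamma^{-1}\eta(U)p^2\big)^{1/2}+\big|\,\|\eta(U)\|-N(f)\big|\le\Err(f).
\]
\end{proposition}

\begin{proof}
\emph{Step 1: reduction.} It is enough to treat a bounded centered $f$ which vanishes on $\{U\le1\}$, with $\|f\|_\infty$ in place of $\|f\|_4$ in $\Err(f)$. Indeed, $g^2\le2\kappa U$ implies that $\{U\le1\}\subset\sT^{\mathrm c}$. Hence, for a general $f$, the function $\tilde f=(f^M-\E[f^M|U>1])\1_{\{U>1\}}$ satisfies
\[
\|\tilde f\|_\infty\le2M\|f\|_4,\qquad \|f-\tilde f\|\le C(M^{-1}+d^{-K/4})\|f\|_4 .
\]
By \eqref{eq:crude} and \eqref{eq:Nbounds}, $\sigma$ and $N$ are bounded by $Cd\|\cdot\|$, and we may take $M=\eps^{-1/2}$ as before. In the rest of the proof we write $N=N(f)$, and $\Err$ is understood with $\|f\|_\infty$.

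\smallskip\noindent\emph{Step 2: the one-dimensional equation.} Let $\eta=G^2Q/q$ on $(0,\infty)$ and $\eta=0$ on $(-\infty,0]$, and let $\zeta$ be a primitive of $\eta$. Note that $\eta=0$ on $(-\infty,1]$. We have $|Q|\le\|f\|_\infty m$. By \eqref{eq:qtilde} and Lemma~\ref{lem:energy}(a), $\|\eta\|_\infty\le C\kappa\sqrt d\,\|f\|_\infty$. Differentiating $q\eta=G^2Q$ with the help of \eqref{eq:q}, we find
\begin{equation}\label{eq:ode}
 \eta'(U)\,\Pi_U(g^2)-\eta(U)\,\Pi_U\xi=-G^2\,\Pi_Uf .
\end{equation}
On $\{U\ge1\}$, $\Pi_U(g^2)\ge2$ and $|\Pi_U\xi|\le\Pi_U(g^2)+\kappa d$. Hence $\eta$ is Lipschitz, with $\|\eta'\|_\infty\le d^c\|f\|_\infty$.

By \eqref{eq:N}, $N^2=G^{-2}\pi(\eta(U)^2g^2)$. Lemma~\ref{lem:typical} then gives
\[
 \big|\,\|\eta(U)\|-N\big|\le C\delta^2N+\eps\|f\|_\infty .
\]
Moreover, $1/\Pi_U(g^2)\le\Pi_U(g^{-2})\le4G^{-2}+\Pi_U\Theta$ and $|\Pi_U\xi|\le C\delta^2G^2+\Pi_U\Theta$. It follows from \eqref{eq:ode} that $\|\eta'(U)\|\le\Err$.

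Define $r_0$ by
\[
 \zeta(J)=\zeta(U)-\eta(U)\frac{p^2}2+r_0,\qquad\text{that is,}\qquad r_0=\int_0^{p^2/2}\Big(\frac{p^2}2-s\Big)\eta'(U-s)\,\dd s .
\]
Since $p$ is Gaussian and independent of $x$, Lemma~\ref{lem:energy}(b) yields
\begin{equation}\label{eq:r0}
 \|r_0\|\le\Err,\qquad\|(1+p^2)\eta(J)\|\le CN+\eps\|f\|_\infty .
\end{equation}

\smallskip\noindent\emph{Step 3: the corrector.} From now on, $\eta$ and $\eta'$ without argument are evaluated at $U$. Set
\[
 h=\frac2\gamma\,\zeta(J)+h_1,\qquad h_1=G^{-2}\eta\,gp=G^{-2}\eta\;v\cdot\nabla U .
\]
The first term is even and the second one is odd. Both belong to $\cD$. By \eqref{eq:J},
\begin{align*}
 \frac2\gamma L\zeta(J)&=\frac2\gamma\eta(J)(pa-p^2b)+\eta\,(p^2-1)-2r_0^\perp,\\
 Lh_1&=G^{-2}\{\eta'g^2p^2+\eta\,(v\cdot Hv-g^2p^2)\}-(g|p|+\gamma)h_1 .
\end{align*}
The two terms of size $N$ cancel each other, and $f+Lh=r_1+r_2$ with
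\begin{align*}
 r_1&=f+\frac{\eta'g^2p^2+\eta\,(v\cdot Hv-g^2)}{G^2}+\Big(1-\frac{g^2}{G^2}\Big)\eta\,(p^2-1)-2r_0^\perp-\frac2\gamma\eta(J)p^2b,\\
 r_2&=\frac2\gamma\eta(J)pa-(g|p|+\gamma)h_1 .
\end{align*}
Since $b$ is linear in $u$, we have $\Pi r_1=\Pi f+G^{-2}(\eta'g^2-\eta\xi)$. Thus $\Pi_Ur_1=0$ by \eqref{eq:ode}. Lemma~\ref{lem:typical} and \eqref{eq:r0} give $\|r_1\|\le\Err$; we use here that $a$ and $b$ are independent of $p$ given $x$. Besides, $\|r_1\|_4\le d^c\|f\|_\infty$. Hence $\sigma(r_1)\le\Err$ by \eqref{eq:fast}.

The function $r_2$ is odd and, by the same estimates,
\[
 \big\|r_2/\sqrt{g|p|}\big\|\le C(\delta+G^{-1/2})N+\eps\|f\|_\infty\le\Err .
\]
Hence $\sigma(r_2)\le\Err$ by Lemma~\ref{lem:calculus}(d).

Finally, $h+\gamma^{-1}\eta p^2=\frac2\gamma\{\zeta(U)+r_0\}+h_1$. We have $\cE(\zeta(U))=0$, $\cE(r_0)\le\gamma\|r_0\|^2$ because $r_0$ is even, and $\cE(h_1)\le CN^2/G+\eps\|f\|_\infty^2$. This concludes the proof.
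\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:slow}]
Both $\sigma$ and $\cE^{1/2}$ are seminorms. By Proposition~\ref{prop:corrector} and Lemma~\ref{lem:calculus}(c), up to errors of order $\Err(f)$, the four quantities
\[
 \sigma(f),\qquad \sigma(Lh)=\sqrt{2\cE(h)},\qquad\sqrt{2\cE(\gamma^{-1}\eta(U)p^2)}=\frac2{\sqrt\gamma}\|\eta(U)\|,\qquad\frac2{\sqrt\gamma}N(f)
\]
are equal.
\end{proof}

\begin{remark}
The energy is slow for every target. Indeed, integrations by parts give $\Cov_\pi(U,\xi)=G^2$ and $\pi(\xi^2)=\pi(|H|^2+\nabla U\cdot H\nabla U)\le2\kappa G^2$. Hence $\Var_\pi(U)\ge G^2/(2\kappa)\geq d/(2\kappa)$. As $N(U)\ge\Var_\pi(U)$, Theorem~\ref{thm:slow} gives
\[
 \frac{\sigma^2(U)}{\Var_\pi(U)}\ge\frac{4-C\delta}\gamma\,\Var_\pi(U).
\]
For bounded $\kappa$, the factor $d$ in \eqref{eq:LW} is therefore attained on all targets.
\end{remark}

\begin{example}
Let $f=d^{-1/2}\sum_ix_i$. Then $N(f)\ge\sqrt d\,|\Cov_\pi(x_1,U_1(x_1))|$. If this covariance is not zero, which is the case for a generic skewed $U_1$, then $\sigma^2(f)$ is of order $d$ although $\Var(f)$ is bounded. If $U_1$ is even, then $\Pi_Uf=0$ and $\sigma^2(f)$ is bounded.
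\end{example}

\section{Marginals and comparison with Randomized Hamiltonian Monte Carlo}\label{sec:marginals}

The BPS commutes with rotations. The last example thus shows that a given coordinate may be slow. We now prove that this can only happen for a few of them.

\begin{corollary}\label{cor:marginals}
Let $\gamma>0$. There exist $C_0$ and $C$, depending only on $\gamma$, such that, under \textbf{A}\ref{A1} and \textbf{A}\ref{A2}$(C_0)$, every $1$-Lipschitz map $F=(F_1,\dots,F_d):\R^d\to\R^d$ satisfies
\[
 \frac1d\sum_{i=1}^dN(F_i)^2\le C,\qquad\frac1d\sum_{i=1}^d\sigma^2(F_i)\le C .
\]
\end{corollary}

This applies to $F(x)=(f_1(x_1),\dots,f_d(x_d))$ for arbitrary $1$-Lipschitz functions $f_i$, in any orthonormal basis. In particular, the posterior mean is estimated with a mean square error of $1/n$ per coordinate from $O(nG)=O(n\sqrt{\kappa d})$ bounces, as $n\to\infty$.

\begin{proof}
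We may assume that $F$ is centered. By (F1), $\|\mathbf e\cdot F\|_4\le C$ for every unit vector $\mathbf e$. By H\"older's inequality, the vector $Q(y)=\pi(F\1_{\{U>y\}})$ satisfies $|Q|\le Cm^{3/4}$. Then \eqref{eq:N}, \eqref{eq:qtilde} and Lemma~\ref{lem:energy}(a) give
\[
 \sum_iN(F_i)^2=G^2\int\frac{|Q|^2}q\le C\sqrt d\int\frac{G^2}{\bar\Delta}\,m^{1/2}.
\]
Let $\mathsf B=\{\bar\Delta<G^2/2\}$. The integral over the complement of $\mathsf B$ is at most $2\int m^{1/2}\le C\sqrt d$. Since $\Delta U\ge3G^2/4$ on $\sT$, we have $\mathbb P(X\notin\sT\,|\,\tilde U=y)\ge1/3$ for $y\in\mathsf B$. Hence $\int_{\mathsf B}\tilde\varrho\le12d^{-K}$, and the integral over $\mathsf B$ is at most
\[
 \kappa\Big(\int_{\mathsf B}m\Big)^{1/4}\Big(\int m^{1/3}\Big)^{3/4}\le\eps .
\]
This proves the first bound. The second one follows from Theorem~\ref{thm:slow}.
\end{proof}

For fixed $\kappa$, these variances can be identified.

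\begin{theorem}\label{thm:ham}
Let $\gamma>0$ and $\kappa\ge1$. There exist $C,\beta>0$, depending only on $\gamma$ and $\kappa$, such that, under \textbf{A}\ref{A1}, every $1$-Lipschitz map $F:\R^d\to\R^d$ satisfies
\[
 \frac1d\sum_{i=1}^d\Big|\sigma^2(F_i)-\sigma^2_{\ham}(F_i)-\frac4\gamma N(F_i)^2\Big|\le Cd^{-\beta}.
\]
\end{theorem}

\begin{proof}
In this proof, $C$ and $\beta$ may depend on $\kappa$ and change from line to line. By \eqref{eq:crude} and \eqref{eq:Nbounds}, we may assume that $d$ is large, so that \textbf{A}\ref{A2}$(C_0)$ holds, and that $F$ is centered and $\mathrm C^1$.

\smallskip\noindent\emph{Step 1: the Hamiltonian Poisson equation.} Let $T=\log d/(4\kappa)$ and $\Psi=\int_0^TP_t^{\ham}F\,\dd t$. The Hamiltonian flow at time $t$ is $\e^{\kappa t}$-Lipschitz, and a refreshment with a given new velocity is $1$-Lipschitz. Hence $\Psi$ and $P_T^{\ham}F$ are $\mathrm C^1$ and $\Lambda$-Lipschitz maps from $\R^{2d}$ to $\R^d$, with $\Lambda=(1+T)d^{1/4}$. They satisfy
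\[
 L^{\ham}\Psi=v\cdot\nabla_x\Psi-\nabla U\cdot\nabla_v\Psi-\gamma\Psi^\perp=P_T^{\ham}F-F .
\]
By \eqref{eq:LW}, $\sum_i\|P^{\ham}_TF_i\|^2\le Cd^{1-\beta}$. As in Lemma~\ref{lem:calculus}(c), $\sigma^2_{\ham}(L^{\ham}\Psi_i)=2\gamma\|\Psi_i^\perp\|^2$.

Let $\hat\Psi(x,v)=\Psi(x,u)$. Its components are even and belong to $\cD$, and $|\hat\Psi-\Psi|\le\Lambda|p|$. With \eqref{eq:crude}, we get
\begin{equation}\label{eq:sigmaham}
 \sum_i\Big(\sigma_{\ham}(F_i)-\sqrt{2\gamma}\,\|\hat\Psi_i^\perp\|\Big)^2\le Cd^{1-\beta}.
\end{equation}

\smallskip\noindent\emph{Step 2: the tangential velocity follows Newton's equation.} By \eqref{eq:J},
\[
 v\cdot\nabla u=-\nabla U+\omega,\qquad\omega=(a-pb)n-p\,\{Hv-(n\cdot Hv)n\}/g ,
\]
and Lemma~\ref{lem:typical} gives $\||\omega|\|_4\le C\sqrt{\log d}$. Let $r=F+L\hat\Psi$. The bounces do not act on $\hat\Psi$, so that, the derivatives of $\Psi$ being evaluated at $(x,u)$,
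\[
 r=(P_T^{\ham}F)(x,u)+pn\cdot\nabla_x\Psi+\omega\cdot\nabla_v\Psi+\gamma\Pi(\hat\Psi-\Psi).
\]
Thus $|r-P_T^{\ham}F|\le C\Lambda(1+|p|+|\omega|)$. It follows that $\sum_i\|r_i\|^2\le Cd^{1-\beta}$ and $\|r_i\|_4\le Cd$.

Moreover, for every Lipschitz function $\zeta$, Lemma~\ref{lem:calculus}(a) gives
\[
 \ps{L\hat\Psi_i}{\zeta(U)}=-\ps{\hat\Psi_i}{\zeta'(U)gp}=0,
\]
since $\hat\Psi_i$ is even. Hence $r_i$ is centered and $N(r_i)=N(F_i)$. By Corollary~\ref{cor:marginals} and $\delta^2\le Cd^{-1/2}\log d$, we obtain $\sum_i\Err(r_i)^2\le Cd^{1-\beta}$.

\smallskip\noindent\emph{Step 3: conclusion.} Let $h_i$ and $\eta_i$ be given by Proposition~\ref{prop:corrector} for $r_i$. Then $F_i+L(\hat\Psi_i+h_i)=r_i+Lh_i$. As in the proof of Theorem~\ref{thm:slow},
\[
 \Big|\sigma(F_i)-\sqrt{2\cE\big(\hat\Psi_i-\gamma^{-1}\eta_i(U)p^2\big)}\Big|\le C\Err(r_i).
\]
The functions $\hat\Psi_i$ and $\eta_i(U)p^2$ are even and, given $x$, independent. Therefore
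\[
 2\cE\big(\hat\Psi_i-\gamma^{-1}\eta_i(U)p^2\big)=2\gamma\|\hat\Psi_i^\perp\|^2+\frac4\gamma\|\eta_i(U)\|^2 .
\]
Combining this with \eqref{eq:sigmaham} and $|\,\|\eta_i(U)\|-N(F_i)|\le\Err(r_i)$, we get
\[
 \sum_i\Big(\sigma(F_i)-\sqrt{\sigma^2_{\ham}(F_i)+4N(F_i)^2/\gamma}\,\Big)^2\le Cd^{1-\beta}.
\]
The sums of $\sigma^2(F_i)$, $\sigma_{\ham}^2(F_i)$ and $N(F_i)^2$ are at most $Cd$. The Cauchy--Schwarz inequality completes the proof.
\end{proof}

\begin{example}
Let $f:\R\to\R$ be $1$-Lipschitz. By symmetry, all the terms of the sum in Theorem~\ref{thm:ham} are equal for $F_i=f(x_i)$. With \eqref{eq:Nbounds}, we get
\begin{align*}
 \sigma^2(f(x_1))&=\sigma^2_{\ham}(f(x_1))+\frac4\gamma N(f(x_1))^2+O(d^{-\beta})\\
 &\ge\sigma^2_{\ham}(f(x_1))+\frac4\gamma\Cov_\pi(f(x_1),U_1(x_1))^2-O(d^{-\beta}).
\end{align*}
The first two terms of the last line do not depend on $d$. For the standard Gaussian target and $f=|\cdot|$, the second one is $\pi(|x_1|)^2/\gamma>0$. Although the first coordinate behaves like RHMC on bounded time intervals \cite{DPBD}, its asymptotic variance does not converge to that of RHMC.
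\end{example}

\appendix
\section{Standard results on log-concave measures}\label{app}

The constants $C$ in this section are numerical.

\begin{enumerate}[label=(F\arabic*)]
\item Under \textbf{A}\ref{A1}, $\Var_\pi(f)\le\pi(|\nabla f|^2)$ for all locally Lipschitz $f$. If $f$ is $1$-Lipschitz, then $\pi(|f-\pi(f)|\ge r)\le2\e^{-r^2/2}$. See \cite[Chapters~4 and~5]{BGL}.

\item Let $\nu\propto\e^{-\psi}$, where $\psi$ is smooth with a bounded Hessian $\nabla^2\psi\succeq I_d/2$. Let $k$ be bounded with $\nu(k)=0$, and let $(S_t)_{t\geq0}$ be the semigroup generated by $\Delta-\nabla\psi\cdot\nabla$. Then the gradient field $w=\int_0^\infty\nabla S_tk\,\dd t$ belongs to $H^1(\nu)$ and satisfies
\[
 \dv w-\nabla\psi\cdot w=-k,\qquad\nu\big(|\nabla w|^2+w\cdot\nabla^2\psi\,w\big)\le\nu(k^2),\qquad\|w\|_\infty\le C\|k\|_\infty .
\]
The second relation is the integrated Bochner formula \cite[Chapter~3]{BGL}. The third one follows from the bound $\|\nabla S_tk\|_\infty^2\le\|k\|_\infty^2/(2(\e^t-1))$ of \cite[Theorem~4.7.2]{BGL}.

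\item If $\pi\propto\e^{-U}$ is log-concave on $\R^d$, then $\Var_\pi(U)\le d$; see \cite{FMW}.

\item A log-concave probability density $\varrho$ on $\R$, with mean $y_0$ and variance $s^2$, satisfies
\[
 \min\Big\{\int_{-\infty}^y\varrho,\ \int_y^\infty\varrho\Big\}\le Cs\,\varrho(y),\qquad s\,\varrho(y)\le C\e^{-|y-y_0|/(Cs)} .
\]
See \cite{Bobkov} and \cite[Section~5]{LV}.
\end{enumerate}

\end{document}
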